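\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathbf w}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Le}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\begin{document}
\title[Decomposable polynomials in recurrence sequences]{Decomposable polynomials in linear recurrence sequences of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the decompositions $G_n=g\circ h$ of the terms of a linear recurrence sequence in $\C[x]$. For second order sequences, Fuchs, Karolus and Kreso bounded $\deg g$ under the hypothesis that a certain unit equation has no vanishing subsum. We remove this hypothesis and extend the bound to every order, with optimal growth in the degrees of the initial data. We also show that the hypothesis can hold only for explicitly bounded $n$. Finally, with no assumption on the sequence or on $g$ and $h$, we prove that the decompositions of all but finitely many terms come from finitely many identities between recurrence sequences.
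\end{abstract}
\maketitle

\section{Introduction and Results}

A sequence $(G_n)_{n=0}^\infty$ in $\C[x]$ is a \emph{linear recurrence sequence} if there are $A_0,\ldots,A_{d-1}\in\C[x]$ such that
\begin{equation}\label{relation}
G_{n+d}=A_{d-1}G_{n+d-1}+\cdots+A_0G_n,\qquad n\in\N=\{0,1,\ldots\}.
\end{equation}
Let $L$ be the splitting field of $\mathcal G(T)=T^d-A_{d-1}T^{d-1}-\cdots-A_0$ over $\C(x)$. The sequence is \emph{minimal} of order $d$ if $A_0\neq0$ and no shorter relation holds. It is \emph{simple} if $\mathcal G$ has $d$ distinct roots $\alpha_1,\ldots,\alpha_d$, and \emph{non-degenerate} if no quotient of two different roots is constant. When it has all three properties,
\begin{equation}\label{binet}
G_n=\pi_1\alpha_1^n+\cdots+\pi_d\alpha_d^n,\qquad \pi_i,\alpha_i\in L^*.
\end{equation}
We write $B$ for the largest degree among $A_0,\ldots,A_{d-1},G_0,\ldots,G_{d-1}$.

A \emph{decomposition} of $f\in\C[x]$ is a representation $f=g\circ h$ with $g,h\in\C[x]$ of degree at least $2$. If $\deg f\ge2$ and there is none, $f$ is \emph{indecomposable}. Two decompositions of $f$ are \emph{equivalent} if they give the same ring $\C[h]$, that is, if their inner factors differ by a linear polynomial. The Dickson polynomials are defined by $D_l(z+a/z,a)=z^l+(a/z)^l$. Thus $D_l(x,0)=x^l$, and $D_l(x,1)$ is the normalized Chebyshev polynomial. A polynomial is \emph{cyclic} if it arises from some $x^l$, $l\ge2$, by composing on both sides with linear polynomials, and \emph{dihedral} if it arises in this way from some $D_l(x,1)$, $l\ge3$. These two families are the exceptions in Ritt's theory \cite{R22}. Knowing the decompositions in a family of polynomials is the first step in applying the criterion of Bilu and Tichy \cite{BT} to Diophantine equations with separated variables.

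Zannier \cite{Z07,Z08} described the decompositions of polynomials with a given number of terms. Fuchs, Karolus and Kreso \cite{FKK} took up the question for minimal non-degenerate simple sequences of order two. If $G_n=g\circ h$ and $y\neq x$ is a root of $h(X)-h(x)$, then the equality $G_n(x)=G_n(y)$ takes the form
\begin{equation}\label{sum}
\pi_1\alpha_1^n+\pi_2\alpha_2^n=\rho_1\beta_1^n+\rho_2\beta_2^n,
\end{equation}
where the right side is the representation \eqref{binet} of $G_n(y)$. Their main theorem bounds $\deg g$ by a constant of size $O(B^2)$, provided that $h$ is indecomposable, neither cyclic nor dihedral, and \emph{\eqref{sum} has no proper vanishing subsum}. They verified the last hypothesis for several special families; see also Kreso \cite{K22}. Fuchs and Karolus \cite{FK} expressed the expectation that the result holds in general without it. Darsana and Rout \cite{DR} obtained a version for order three which keeps the hypothesis and adds further conditions on the sequence. For fixed $\deg g$, the inner factor $h$ is described in \cite{FK} when the $\pi_i$ are constants and the $\alpha_i$ are polynomials, one of them of strictly largest degree. Perfect powers in recurrence sequences are studied in \cite{FH,GSW}.

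As observed in \cite{FKK}, no bound for $\deg g$ can hold in general if $h$ is cyclic or dihedral, or if the whole sequence lies in $\C[h]$. From order three on there is a further obstruction. Let $\delta\ge4$ and $h=x^{\delta-1}(x-1)$. The monodromy group of $h$ contains a $(\delta-1)$-cycle and is therefore doubly transitive, so $h$ is indecomposable and neither cyclic nor dihedral. Let $x=x_1,x_2,\ldots,x_\delta$ be the roots of $h(X)-h(x)$, whose sum is $1$. Consider
\begin{equation}\label{examples}
G_n=(-x)^n+\sum_{j=2}^\delta x_j^n,\qquad\text{or, if $\delta=4$,}\qquad G_n=\sum_{j=2}^4(2x+2x_j-1)^n.
\end{equation}
These are minimal non-degenerate simple sequences of orders $\delta$ and $3$. For even $n$ the term $G_n$ is symmetric in $x_1,\ldots,x_\delta$, hence lies in $\C[h]$, and its degree is $n$ when $2\delta\mid n$. Yet $G_1$ is linear, so it does not lie in $\C[h]$.

Our first result removes the hypothesis on subsums. It also shows that the new obstruction is confined to $\deg h\le d+1$.

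\begin{Th}\label{thm1}
Let $(G_n)_{n=0}^\infty$ be a minimal non-degenerate simple linear recurrence sequence of order $d\ge2$. Suppose that $G_n=g\circ h$ for some $n$, where $h$ is indecomposable and neither cyclic nor dihedral, and that not all terms of the sequence lie in $\C[h]$.
\begin{enumerate}
\item[i)] If $d=2$, then $\deg g\le 29B^2$.
\item[ii)] If $d$ is arbitrary and $\deg h\ge d+2$, then $\deg g\le 8d^5B^2$.
\end{enumerate}
\end{Th}

The exponent of $B$ is optimal. Indeed, let $h=x^3(x-1)$ and $G_n=(x-1)^k(xh^k)^n+1$ with $k\ge1$. Then $B=5k+1$ and $G_{3k}=h^{3k^2+k}+1$, so that $\deg g\ge B^2/9$, while $G_0\notin\C[h]$.

Under the hypothesis of \cite{FKK} on subsums, much more is true: the index $n$ itself is bounded, whatever $h$ may be.

\begin{Th}\label{thm2}
Let $(G_n)_{n=0}^\infty$ be a minimal non-degenerate simple linear recurrence sequence of order two, and let $G_n=g\circ h$ be any decomposition with $n>10^6B$. Then $\pi_1\pi_2A_0^n\in\C(h)$, and \eqref{sum} has a proper vanishing subsum for every choice of $y$. If moreover $\deg h\ge14B$, then the decomposition is equivalent to one for which either
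\begin{enumerate}
\item[i)] $\pi_i\alpha_i^n=c_ih^{m_i}$ for $i=1,2$ and $g=c_1x^{m_1}+c_2x^{m_2}$, with $c_i\in\C^*$ and $m_i\in\N$, or
\item[ii)] $A_0$ and $\pi_1\pi_2$ are constant and $g=cD_m(x,1)$, with $c\in\C^*$.
\end{enumerate}
\end{Th}

Both thresholds have the right order of magnitude. For the first, take $h=x^3(x-1)$, $A_1=x$, $A_0=1$, and run the recurrence backwards from $G_n=h^2$, $G_{n+1}=0$. Then $B=n+8$ and $\pi_1\pi_2=\pm h^4/(x^2+4)\notin\C(h)$. For the second, compose the Fibonacci polynomials with any $h$ of degree $B$.

Our main result describes all decompositions of all large terms. The sequence may have any order and may be degenerate or non-simple, and nothing is assumed about $g$ or $h$.

\begin{Th}\label{thm3}
Let $(G_n)_{n=0}^\infty$ be any linear recurrence sequence in $\C[x]$. There is a finite list of identities, each valid for all $k\in\N$ and of one of the forms
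\begin{align}
G_{Nk+n_0}&=P_k\circ Q,\tag{I}\\
G_{Nk+n_0}&=P_k\circ H_k,\tag{II}\\
G_{Nk+n_0}&=P_k\circ D_{ak+b}(x,\varepsilon)\circ Q,\tag{III}
\end{align}
with the property below. Here $N,a,b\ge1$ and $n_0\ge0$ are integers, $\varepsilon\in\{0,1\}$, $Q\in\C[x]$, the sequences $(P_k)$ and $(H_k)$ are linear recurrence sequences in $\C[x]$, and $\deg P_k$ is independent of $k$ in \textup{(II)} and \textup{(III)}.

For all but finitely many $n$ and every decomposition $G_n=g\circ h$, there is an identity in the list such that $n=Nk+n_0$ for some $k\in\N$ and, up to equivalence,
\[
h=Q,\qquad h=H_k,\qquad\text{or}\qquad h=D_l(Q,\varepsilon)\ \text{ with } l\ge2,\ l\mid ak+b,
\]
according to the form of the identity.
\end{Th}

Conversely, each $h$ listed in the theorem satisfies $G_n\in\C[h]$, since $D_{ml}(x,\varepsilon)=D_m(D_l(x,\varepsilon),\varepsilon)$. An indecomposable $h$ coming from (III) is cyclic or dihedral. Hence every linear recurrence sequence admits a constant $C$ with the following property: if $G_n=g\circ h$ with $h$ indecomposable and neither cyclic nor dihedral, then either $\deg g\le C$ or $G_m\in\C[h]$ for all $m$ in an infinite arithmetic progression containing $n$. In contrast to Theorems \ref{thm1} and \ref{thm2}, Theorem \ref{thm3} is not effective: our proof gives no bound for the exceptional $n$.

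Like \cite{Z07} and \cite{FKK}, we start by applying the theorem of Brownawell and Masser to $G_n(x)=G_n(y)$. Instead of excluding vanishing subsums, we show that for large $\deg g$ they force the Galois group over $\C(h)$ to permute the characteristic roots up to constants. This gives Theorem \ref{thm1} and the identities (I) and (III). For Theorem \ref{thm2} we combine it with the method of Corvaja and Zannier \cite{CZ}, who bound multiple zeros by means of greatest common divisors. For bounded $\deg g$ the expansions used in \cite{FK} are not available without a dominant root. We replace them by a general result on integral solutions of algebraic equations with exponential coefficients, Proposition \ref{closed}.

Section \ref{sec2} contains the facts on decomposition that we need. In Section \ref{sec3} we recall results on function fields and recurrences and study the Galois action on power sums. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} is devoted to Proposition \ref{closed}, and Section \ref{sec7} to the proof of Theorem \ref{thm3}.

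\section{Polynomial decomposition and Galois theory}\label{sec2}

Fix an algebraic closure $\overline{\C(x)}$. For non-constant $h\in\C[x]$ put
\[
\Gamma_h=\Gal\bigl(\overline{\C(x)}/\C(h)\bigr).
\]
This group permutes the roots of $h(X)-h(x)$ transitively, and the resulting permutation group is the monodromy group $\Mon(h)$. Note that $\C(h)\cap\C[x]=\C[h]$. The first lemma is classical.

\begin{Le}\label{basic}
Let $g_1,g_2,h_1,h_2,h\in\C[x]$ be non-constant.
\begin{enumerate}
\item If $g_1\circ h_1=g_2\circ h_2$ and $\deg g_1=\deg g_2$, then $\C[h_1]=\C[h_2]$.
\item The preimage under $h$ of a set of $k$ complex numbers has more than $(k-1)\deg h$ elements.
\end{enumerate}
\end{Le}

\begin{proof}
Let $m=\deg g_1$. The polynomial part of the expansion of $(g_1\circ h_1)^{1/m}$ at infinity is a linear polynomial in $h_1$, and also one in $h_2$. This gives (1). Part (2) holds because $h'$ has fewer than $\deg h$ zeros, counted with multiplicity.
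\end{proof}

\begin{Pro}[Fried \cite{F70}; see also {\cite[Thm.~4.5]{T95}}]\label{fried}
If $h$ is indecomposable and neither cyclic nor dihedral, then $(h(X)-h(Y))/(X-Y)$ is irreducible. Equivalently, $\Mon(h)$ is doubly transitive.
\end{Pro}

\begin{Le}\label{span}
Let $h$ be indecomposable and neither cyclic nor dihedral, and let $q\in\C[x]\setminus\C[h]$. Then the conjugates of $q$ under $\Gamma_h$ span a $\C$-vector space of dimension at least $\deg h-1$.
\end{Le}

\begin{proof}
The span is a quotient of the permutation representation of $\Mon(h)$. By Proposition \ref{fried}, the latter is the sum of the trivial representation and an irreducible one of dimension $\deg h-1$. Since $q$ is not fixed, the second summand survives in the quotient.
\end{proof}

\section{Preliminaries and auxiliary results}\label{sec3}

Let $F/\C$ be a function field in one variable, of genus $\g$. We identify its places with normalized valuations $\nu$. For $f\in F$ let $\deg_Ff$ be the number of poles of $f$, counted with multiplicity. If $F$ is a finite extension of $\C(x)$, we put
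\[
\HH(f)=\deg_Ff/[F:\C(x)].
\]
This \emph{height} does not depend on $F$, and it equals $\deg f$ for a non-zero polynomial. It is subadditive for sums and products, and $\HH(f^k)=|k|\HH(f)$. If $f\in F$ is not constant, then $\HH(f)\ge1/[F:\C(x)]$. Taking $F$ Galois over $\C(h)$ shows that $\HH$ is invariant under every $\Gamma_h$.

Let $S$ be a finite set of places. An \emph{$S$-unit} is an element of $F^*$ without zeros or poles outside $S$. We put $\chi(F,S)=2\g-2+|S|$. If $F'/F$ is finite and $S'$ is the set of places above $S$, the Hurwitz formula gives
\begin{equation}\label{hurwitz}
\chi(F',S')\ge[F':F]\,\chi(F,S),
\end{equation}
with equality if $F'/F$ is unramified outside $S$.

\begin{Th}[Brownawell--Masser {\cite[Thm.~B]{BM}}]\label{bm}
Let $u_1,\ldots,u_k$ be $S$-units with $u_1+\cdots+u_k=0$ and no vanishing proper subsum. Then, for all $i,j$,
\[
\deg_F(u_i/u_j)\le\tbinom{k-1}{2}\bigl(|S|+\max(0,2\g-2)\bigr)\le\tbinom{k-1}{2}\bigl(\chi(F,S)+2\bigr).
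\]
\end{Th}

\begin{Th}[Corvaja--Zannier {\cite[Cor.~2.3]{CZ}}]\label{cz}
Let $u_1,u_2$ be $S$-units which are multiplicatively independent modulo $\C^*$. Then
\[
\Bigl(\sum_\nu\max\bigl(0,\min(\nu(u_1-1),\nu(u_2-1))\bigr)\Bigr)^3\le54\,\deg_Fu_1\,\deg_Fu_2\;\chi(F,S).
\]
\end{Th}

In \cite{CZ} the sum runs over $\nu\notin S$. The form above follows by shrinking $S$ to the set of zeros and poles of $u_1$ and $u_2$, at which the summand vanishes.

An \emph{exponential polynomial} over a field is a sequence $\sum_jp_j(n)\beta_j^n$ with polynomials $p_j$ and distinct non-zero \emph{roots} $\beta_j$.

\begin{Th}[Skolem--Mahler--Lech \cite{Lech}]\label{sml}
In characteristic zero, the set of zeros $n\in\N$ of an exponential polynomial is the union of a finite set and finitely many arithmetic progressions. If this set is infinite and the roots lie in a torsion-free multiplicative group, then all $p_j$ are zero.
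\end{Th}

We also need the following form of Fatou's lemma.

\begin{Le}\label{fatou}
A sequence in $\C[x]$ which is an exponential polynomial over $\overline{\C(x)}$ satisfies a relation of the form \eqref{relation}.
\end{Le}

\begin{proof}
All shifts of the sequence satisfy one monic recurrence over $\overline{\C(x)}$, of order $k$ say. Taking the first $k$ terms embeds the $\C[x]$-module that they generate into $\C[x]^k$. This module is thus Noetherian, so some shift is a $\C[x]$-linear combination of the preceding ones.
\end{proof}

The next definition collects the properties of \eqref{binet} that our estimates use.

\begin{Def}\label{type}
Let $d\ge2$, $\eta\ge0$ and $s\ge1$. A \emph{power sum of type $(d,\eta,s)$} is a sum $\tau_1+\cdots+\tau_t$, where $\tau_i=\pi_i\alpha_i^n$ with $\pi_i,\alpha_i$ in a finite extension $L$ of $\C(x)$, such that:
\begin{enumerate}
\item the $\alpha_i$ are among the roots of a polynomial of degree $d$ over $\C(x)$, and $\alpha_i/\alpha_j\notin\C$ for $i\ne j$;
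\item $\HH(\pi_i)\le\eta$ for all $i$;
\item there is a set $\Sigma\subset\C$ with $|\Sigma|\le s$ such that, if $S$ is the set of places of $L$ above $\Sigma\cup\{\infty\}$, then $L/\C(x)$ is unramified outside $S$ and all $\pi_i,\alpha_i$ are $S$-units.
\end{enumerate}
\end{Def}

In this situation \eqref{hurwitz} gives
\begin{equation}\label{chi}
\chi(L,S)\le[L:\C(x)]\,(s-1).
\end{equation}

\begin{Le}\label{constants}
For a minimal non-degenerate simple sequence of order $d\ge2$ we have $B\ge1$ and $\deg G_n\le\max(1,n)B$. The sum \eqref{binet} is of type $(d,\,dB,\,(2d^2-d+1)B)$.
\end{Le}

\begin{proof}
Non-degeneracy gives $B\ge1$, and the bound for $\deg G_n$ follows from \eqref{relation} by induction. Say that $f\in L$ has size at most $m$ if $f$ is integral over $\C[x]$ and $f/x^m$ has no pole above $\infty$. The roots $\alpha_i$ have size at most $B$. Write $\prod_{k\ne i}(T-\alpha_k)=\sum_jb_{ij}T^j$ and $q_i=\sum_jb_{ij}G_j$. By \eqref{binet} we have $\pi_i=q_i/\mathcal G'(\alpha_i)$. Here $q_i$ has size at most $dB$ and $\mathcal G'(\alpha_i)$ has size at most $(d-1)B$, so $\HH(\pi_i)\le dB$. For $\Sigma$ take the set of zeros of the non-zero polynomial $A_0\prod_iq_i\mathcal G'(\alpha_i)$, whose degree is at most $B+d^2B+d(d-1)B$.
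\end{proof}

\begin{Le}\label{rigid}
Let $h\in\C[x]$ have degree $\delta\ge2$, and let $\tau_1+\cdots+\tau_t\in\C[h]$ be a power sum of type $(d,\eta,s)$. Put $M=\binom{2d-1}{2}(\delta+2s)$.
\begin{enumerate}
\item Either $\Gamma_h$ permutes the $\tau_i$, or $\HH(\tau_i/\tau_j)\le M$ for some $i\ne j$.
\item Suppose that
\begin{equation}\label{large}
n>\max\{d(d-1)(M+2\eta),\ 2d^2\eta\delta\}.
\end{equation}
Then $\tau_i/\tau_j\notin\C$ for $i\neq j$, and $\Gamma_h$ permutes the $\tau_i$. Moreover, if $\sigma\in\Gamma_h$ and $\sigma\tau_i=\tau_j$, then $\sigma\alpha_i\in\C^*\alpha_j$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $\sigma\in\Gamma_h$. Put $y=\sigma x$, $F_0=\C(x,y)$ and $F=L\cdot\sigma L$, and let $e=[F_0:\C(x)]=[F_0:\C(y)]\le\delta$. The leading form of any factor of $h(X)-h(Y)$ divides $X^\delta-Y^\delta$. Hence $F_0$ is the function field of a plane curve of degree $e$, and its genus $\g_0$ satisfies $2\g_0-2\le e(e-3)$.

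Let $S_0$ be the set of places of $F_0$ at which $x$ or $y$ takes a value in $\Sigma\cup\{\infty\}$. Since $x$ and $y$ have the same poles, $|S_0|\le e(2s+1)$. The extension $F/F_0$ is unramified outside $S_0$. So the set $S_F$ of places of $F$ above $S_0$ satisfies
\[
\chi(F,S_F)+2\le[F:\C(x)](e+2s-2)+2\le[F:\C(x)](\delta+2s).
\]
All terms of the equation $\sum\tau_i-\sum\sigma\tau_i=0$ are $S_F$-units. Partition it into minimal vanishing subsums. If one of these contains two of the $\tau_i$ or two of the $\sigma\tau_i$, then Theorem \ref{bm} and the invariance of $\HH$ give $\HH(\tau_i/\tau_j)\le M$ for some $i\ne j$. Otherwise each subsum has the form $\tau_j-\sigma\tau_i$, and $\sigma$ permutes the $\tau_i$. This proves (1).

Now assume \eqref{large}. For $i\ne j$, the non-constant function $\alpha_i/\alpha_j$ has degree at most $d(d-1)$ over $\C(x)$. Therefore
\begin{equation}\label{ratio}
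\HH(\tau_i/\tau_j)\ge\frac{n}{d(d-1)}-2\eta.
\end{equation}
This exceeds $M$, so $\Gamma_h$ permutes the $\tau_i$. If $\sigma\tau_i=\tau_j$, then $n\HH(\sigma\alpha_i/\alpha_j)=\HH(\pi_j/\sigma\pi_i)\le2\eta$, whence $\HH(\sigma\alpha_i/\alpha_j)<1/(d^2\delta)$. But $F_0(\sigma\alpha_i,\alpha_j)$ has degree at most $d^2\delta$ over $\C(x)$. So $\sigma\alpha_i/\alpha_j$ is constant.
\end{proof}

\begin{Le}\label{monomial}
Let a power sum $\tau_1+\cdots+\tau_t$ of type $(d,\eta,s)$ be a polynomial with a decomposition $g\circ h$. Suppose that $\tau_i/\tau_j\notin\C$ for $i\ne j$, that $\Gamma_h$ permutes the $\tau_i$, and that $\deg h\ge t!\,s$. Then $\C(h,\tau_1,\ldots,\tau_t)=\C(w)$ for some $w\in L$ such that
\begin{enumerate}
\item every $S$-unit lying in $\C(w)$, in particular every $\tau_i$, has the form $cw^m$ with $c\in\C^*$, $m\in\Z$;
\item $h$ is a linear polynomial in $w$ or in $w+1/w$.
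\end{enumerate}
\end{Le}

\begin{proof}
The field $E=\C(h,\tau_1,\ldots,\tau_t)$ is Galois over $\C(h)$ of degree at most $t!$. Hence $[L:E]\ge[L:\C(x)]\,s$. Let $S_E$ be the set of places of $E$ all of whose extensions to $L$ lie in $S$. Every $S$-unit in $E$ is an $S_E$-unit. Some $\tau_i$ is non-constant, so $|S_E|\ge2$. By \eqref{hurwitz} and \eqref{chi},
\[
[L:E]\,\chi(E,S_E)\le\chi(L,S)<[L:E].
\]
Thus $E$ has genus $0$ and $|S_E|=2$. Choose a generator $w$ of $E$ whose zero and pole form $S_E$. Then (1) holds.

Since $\Gal(E/\C(h))$ permutes the $\tau_i$, it preserves $S_E$ and consists of maps $w\mapsto cw^{\pm1}$. A map $w\mapsto cw$ in this group multiplies each $\tau_i$ by a constant. It therefore fixes each $\tau_i$ and is the identity. After rescaling $w$, we conclude that $\C(h)=\C(w)$ or $\C(h)=\C(w+1/w)$. The poles of $h$ are those of $\sum\tau_i$, so they lie in $S_E$. This gives (2), after replacing $w$ by $1/w$ if necessary.
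\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\delta=\deg h$. Every polynomial of degree $2$ or $3$ is cyclic or dihedral, so $\delta\ge d+2$ in both parts of the theorem. We use Lemma \ref{rigid} with the type given by Lemma \ref{constants}.

Suppose that \eqref{large} holds, and choose $m$ with $G_m\notin\C[h]$. By Lemma \ref{rigid}, the group $\Gamma_h$ permutes the $d$ elements $\pi_i\alpha_i^m=\tau_i\alpha_i^{m-n}$ up to constant factors. Their span over $\C$ therefore contains all conjugates of $G_m$. Lemma \ref{span} gives $\delta-1\le d$, a contradiction.

So \eqref{large} fails. If $d=2$, then $\eta=2B$, $s=7B$ and $\delta\ge4$, whence
\[
n\le\max\{6\delta+92B,\ 16B\delta\}\le29B\delta.
\]
In general $2\eta\le2B\delta$ and $\delta+2s\le(4d+1)B\delta$, whence
\[
n\le\max\bigl\{d(d-1)\bigl((2d-1)(d-1)(4d+1)+2\bigr),\ 2d^3\bigr\}B\delta\le8d^5B\delta.
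\]
Since $\delta\deg g=\deg G_n\le\max(1,n)B$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In this section $d=2$, $n>10^6B$, and $G=G_n=g\circ h$ is a decomposition. We put
\[
\tau_i=\pi_i\alpha_i^n,\quad \delta=\deg h,\quad s=7B,\quad \lambda=[L:\C(x)],\quad\kappa=\HH(\tau_1/\tau_2),
\]
and take $\Sigma$ and $S$ from Lemma \ref{constants}. Inequality \eqref{ratio}, which does not depend on \eqref{large}, gives $\kappa\ge n/2-4B>7\cdot10^4s$.

Since $\tau_1+\tau_2\in\C(h)$, the group $\Gamma_h$ permutes $\tau_1,\tau_2$ if and only if $\tau_1\tau_2=\pi_1\pi_2(-A_0)^n$ lies in $\C(h)$; compare \cite[Lemma~6]{FKK}. In the next two lemmas we assume, aiming at a contradiction, that
\begin{equation}\label{contra}
\tau_1\tau_2\notin\C(h).
\end{equation}
Then neither $\tau_i$ lies in $\C(h)$, and Lemma \ref{rigid}(1) gives
\begin{equation}\label{sizes}
\kappa\le3\delta+6s,\qquad\text{so that}\qquad\delta>2\cdot10^4s.
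\end{equation}
Put $\omega_i=d\tau_i/\tau_i$. The differentials $\omega_1$, $\omega_2$ and $\omega_1-\omega_2$ are non-zero and have at most simple poles, all in $S$. By \eqref{chi}, each has at most $\lambda s$ zeros, counted with multiplicity, and the quotient of any two has height at most $s$.

\begin{Le}\label{simple}
Under \eqref{contra}, the roots of $g$ are simple and $\deg g\le4$.
\end{Le}

\begin{proof}
Each zero of $G$ outside $\Sigma$ lies below $\lambda$ zeros of $1+\tau_1/\tau_2$. So $G$ has at most $s+\kappa<4\delta$ distinct zeros. By Lemma \ref{basic}(2), $g$ has at most four distinct roots.

Each multiple zero of $G$ outside $\Sigma$ lies below $\lambda$ zeros of $\omega_1-\omega_2$. So the union $\Sigma'$ of $\Sigma$ and the set of multiple zeros of $G$ has at most $2s$ elements. Suppose that $g$ has a multiple root. After adding a constant to $h$, we may take it to be $0$. The preimage under $h$ of any multiple root lies in $\Sigma'$, so by Lemma \ref{basic}(2) there is no other. Hence $g$ has at most four terms.

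Let $S'$ be the set of places of $L$ above $\Sigma'\cup\{\infty\}$, so that $\chi(L,S')+2\le3\lambda s$. Then $\tau_1+\tau_2-g(h)=0$ is a vanishing sum of at most six $S'$-units. Partition it into minimal vanishing subsums. By Theorem \ref{bm}, the quotient of two terms in the same subsum has height at most $30s$. Since $\kappa,\delta>30s$, the subsum containing $\tau_1$ contains neither $\tau_2$ nor two powers of $h$. Thus $\tau_1\in\C(h)$, a contradiction.
\end{proof}

The auxiliary functions in the next proof are modelled on those in \cite[\S1]{CZ}.

\begin{Le}\label{dependent}
Under \eqref{contra}, we have $\tau_i=c_iW^{m_i}$ with $c_i\in\C^*$, distinct coprime positive integers $m_1,m_2$, and a polynomial $W$ of degree at least $\delta-2s$.
\end{Le}

\begin{proof}
Let $\gamma$ be a root of $g'$ and $c=g(\gamma)$. By Lemma \ref{simple}, $c\ne0$. Put
\[
\phi_1=\frac{c\,\omega_2}{\omega_2-\omega_1},\qquad\phi_2=\frac{c\,\omega_1}{\omega_1-\omega_2},\qquad U_i=\tau_i/\phi_i.
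\]
From $dG=\tau_1\omega_1+\tau_2\omega_2$ we get
\[
c(U_1-1)=G-c-dG/\omega_2,\qquad c(U_2-1)=G-c-dG/\omega_1.
\]
At a zero of $h-\gamma$ of order $j$, both $G-c$ and $dG$ vanish to order at least $2j-1\ge j$. Allowing for the zeros of $\omega_1$ and $\omega_2$, we obtain
\begin{equation}\label{gcdlower}
Z:=\frac1\lambda\sum_\nu\max\bigl(0,\min(\nu(U_1-1),\nu(U_2-1))\bigr)\ge\delta-2s.
\end{equation}
By Lemma \ref{simple} and \eqref{sizes} we have $\HH(\tau_i)\le\deg G+\kappa\le7\delta+6s$, so $\HH(U_i)\le8\delta$. Adding the zeros of our three differentials to $S$ gives a set $S'$ with $\chi(L,S')\le4\lambda s$ for which $U_1,U_2$ are $S'$-units. If they were multiplicatively independent modulo $\C^*$, Theorem \ref{cz} would give $Z^3\le13824\,\delta^2s<0.7\,\delta^3$. This contradicts \eqref{gcdlower}, since $\delta-2s>0.9\,\delta$.

So $e_1\,dU_1/U_1+e_2\,dU_2/U_2=0$ for some non-zero $(e_1,e_2)\in\Z^2$. The identities $\phi_1+\phi_2=c$ and $\phi_1\omega_1+\phi_2\omega_2=0$ show that also $\phi_1\,dU_1/U_1+\phi_2\,dU_2/U_2=0$. The $U_i$ are not both constant, because $\HH(U_1/U_2)\ge\kappa-s$. Hence $(e_1,e_2)$ is proportional to $(\phi_1,\phi_2)$, and $e_1\omega_1+e_2\omega_2=0$. It follows that $\tau_i=c_iW^{m_i}$ for some $W\in L$ and coprime non-zero integers $m_1,m_2$.

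Neither $\tau_1/\tau_2$ nor $\tau_1\tau_2$ is constant, so $|m_1|\ne|m_2|$. Thus $\tau_1$ and $\tau_2$ have different heights and are not conjugate over $\C(x)$, which forces $L=\C(x)$. If $m_1m_2<0$, the zeros and the poles of $W$ would all be poles of the polynomial $G$, which is impossible. So we may take $m_1,m_2>0$, and then $W\in\C[x]$.

The $\phi_i$ are now constant, so $U_i=b_iW^{m_i}$ with $b_i\in\C^*$. The polynomials $b_1T^{m_1}-1$ and $b_2T^{m_2}-1$ have a greatest common divisor of degree at most one. Therefore $Z\le\deg W$, and \eqref{gcdlower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume \eqref{contra}, and let $W$ be as in Lemma \ref{dependent}, with $m_1>m_2$ say. Then $W$ divides $G$ and has all its zeros in $\Sigma$, so $\gcd(G,G')$ has degree at least $\deg W-s$. Since $g$ has simple roots, $\gcd(G,G')$ divides $h'$. Together with Lemma \ref{dependent}, this gives $|\delta-\deg W|\le2s$. From $\delta\deg g=m_1\deg W$ we now get
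\[
|m_1-\deg g|\deg W=|\delta-\deg W|\deg g\le8s<\deg W.
\]
Hence $m_1=\deg g$. Lemma \ref{basic}(1) gives $\C[W]=\C[h]$, contradicting \eqref{contra}.

So $\tau_1\tau_2\in\C(h)$ and $\Gamma_h$ permutes $\tau_1,\tau_2$, which proves the first assertion. If $\delta\ge14B=2s$, then Lemma \ref{monomial} applies. It gives $\tau_i=c_iw^{m_i}$, and up to equivalence $h=w$ or $h=w+1/w$. The first case is i). In the second, invariance of $G$ under $w\mapsto1/w$ gives $m_2=-m_1$ and $c_1=c_2$. Then $g=c_1D_{|m_1|}(x,1)$ and $\pi_1\pi_2A_0^n$ is constant. Since $\HH(\pi_1\pi_2)\le4B<n$, both $A_0$ and $\pi_1\pi_2$ are constant.
\end{proof}

\section{Algebraic equations with exponential coefficients}\label{sec6}

Let $L$ be a finite extension of $\C(x)$, and let $u_1,\ldots,u_r\in L^*$ be multiplicatively independent modulo $\C^*$. Let $S$ be a finite set of places of $L$ containing the zeros and poles of the $u_i$ and of $dx$. To handle coefficients which vary with $n$, we fix a non-principal ultrafilter $\UU$ on $\N$. ``Almost all $n$'' will mean all $n$ in some member of $\UU$.

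Let ${}^*L$ be the field of sequences $f=(f_n)$ in $L$, where two sequences are identified if they agree for almost all $n$. The derivation $\partial=d/dx$ acts termwise on ${}^*L$. Its field of constants is the algebraically closed field $\Omega$ of sequences in $\C$. Let $K\subset{}^*L$ be the subfield of sequences of bounded height. Taking coordinates in a basis of $L/\C(x)$ shows that $K$ is the field of fractions of $\Omega\otimes_\C L$. Put
\[
X_i=(u_i^n)_n,\qquad X^\mu=\bigl(u_1^{\lfloor\mu_1n\rfloor}\cdots u_r^{\lfloor\mu_rn\rfloor}\bigr)_n\quad(\mu\in\Q^r),
\]
and
\[
R=K[X_1^{\pm1},\ldots,X_r^{\pm1}],\qquad\widetilde R=\sum_{\mu\in\Q^r}KX^\mu.
\]
Since $X^\mu X^{\mu'}/X^{\mu+\mu'}\in K^*$, the set $\widetilde R$ is a ring, integral over $R$, in which all $X^\mu$ are units.

\begin{Pro}\label{closed}
Suppose that $y\in{}^*L$ is algebraic over $R$ and that, for almost all $n$, the function $y_n$ has no pole outside $S$. Then $y\in\widetilde R$.
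\end{Pro}

Results of this kind are due to Ritt \cite{R29} for exponential sums in a complex variable, to Ferretti and Zannier \cite{FeZ} for recurrences over number fields, and to Fuchs, Mantova and Zannier \cite{FMZ} for polynomials with few terms. Guo, Sun and Wang \cite{GSW} studied the case of pure roots of recurrences over function fields.

Let $\FF$ be the field of elements of ${}^*L$ which are algebraic over $R$. The pole divisor of a root of a monic polynomial is bounded by the sum of the pole divisors of the coefficients. Hence $K$ is algebraically closed in ${}^*L$, and the elements of $\FF$ have height $O(n)$. The proposition is thus trivial for $r=0$, and we assume $r\ge1$. Note that $K$, $R$ and $\FF$ are stable under $\partial$.

For $\nu\in S$, the formula $\bar\nu(f)=\lim_\UU\nu(f_n)/n$ defines a real valuation on $\FF$ which is trivial on $K$. It satisfies
\[
\bar\nu(\partial f)\ge\bar\nu(f),\qquad\bar\nu(X^\mu)=\langle\w_\nu,\mu\rangle,\quad\text{where }\w_\nu=(\nu(u_1),\ldots,\nu(u_r)).
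\]
The vectors $\w_\nu$ span $\Q^r$, by the independence of the $u_i$. Put
\[
\OO=\Bigl\{f\in\FF:\ \lim_\UU\frac1n\sum_{\nu\notin S}\max(0,-\nu(f_n))=0\Bigr\}.
\]
This is a ring containing $\widetilde R$. It is integrally closed in $\FF$ and stable under $\partial$. By the sum formula,
\begin{equation}\label{liouville}
\sum_{\nu\in S}\bar\nu(f)\le0\qquad\text{for all }f\in\OO\setminus\{0\}.
\end{equation}
We shall prove that $\OO=\widetilde R$. The idea is to apply to an element of $\OO$ differential operators which remove its poles in $S$ without leaving $\OO$, and then to use \eqref{liouville}.

\begin{Le}\label{terms}
Let $p=\sum c_\mu X^\mu$ be a non-empty finite sum with distinct $\mu\in\Q^r$ and $c_\mu\in K^*$. Then $\bar\nu(p)=\min_\mu\langle\w_\nu,\mu\rangle$ for all $\nu\in S$. In particular $p\neq0$, so $R$ is a Laurent polynomial ring over $K$. Furthermore, no irreducible $p\in R$ divides $\partial p$.
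\end{Le}

\begin{proof}
The logarithmic derivatives $\ell_\mu$ of the terms $c_\mu X^\mu$ lie in $K$. They are distinct, because the quotient of two terms has a non-zero value under some $\bar\nu$ and so is not in $\Omega$. We use induction on the number of terms. If there are at least two, choose $\mu'$ such that the minimum is attained at some index other than $\mu'$. Then
\[
\bar\nu(p)\le\bar\nu(\partial p-\ell_{\mu'}p)=\bar\nu\Bigl(\sum_{\mu\ne\mu'}(\ell_\mu-\ell_{\mu'})c_\mu X^\mu\Bigr)=\min_\mu\langle\w_\nu,\mu\rangle,
\]
and the reverse inequality is clear.

If $\partial p=qp$ in $R$, comparing highest and lowest degrees in each variable shows that $q\in K$. Then all $\ell_\mu$ equal $q$. So $p$ has a single term and is a unit.
\end{proof}

The next lemma is a form of the estimate for greatest common divisors in \cite{GSW}, which goes back to \cite{CZ} and to Levin \cite{Lev}. We include a proof in our setting. The treatment of the varying coefficients is a device of Steinmetz \cite{St}.

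\begin{Le}\label{gcd}
Let $p,q\in R$ be non-zero and coprime, and let $f\in\FF$. If $pf,qf\in\OO$, then $f\in\OO$.
\end{Le}

\begin{proof}
The functions $p_n,q_n$ have boundedly many poles outside $S$, counted with multiplicity. So it suffices to show that
\[
\gamma:=\lim_\UU\frac1n\sum_{\nu\notin S}\min(\nu(p_n),\nu(q_n))\le0.
\]
After multiplying by monomials, we may assume that $p,q$ are coprime in $K[X_1,\ldots,X_r]$, of degrees $a,b$. Let $M$ be a large integer and $J=\binom{M+r}{r}$. The polynomials $pX^\mu$ and $qX^\mu$, $\mu\in\N^r$, of degree at most $M$ span a $K$-vector space of dimension
\[
J'=\tbinom{M-a+r}{r}+\tbinom{M-b+r}{r}-\tbinom{M-a-b+r}{r}=J\bigl(1-O(M^{-2})\bigr).
\]
Choose a basis $f_1,\ldots,f_{J'}$ among them. Let $V_j\subset K$ be the $\Omega$-span of the products of at most $j$ coefficients of $p$ and $q$. As $\dim V_j$ grows at most polynomially, we can fix $j$ with $\dim V_{j+1}\le(1+M^{-2})\dim V_j$. The $\Omega$-spaces
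\[
V'=\bigoplus_iV_jf_i\ \subset\ V=\bigoplus_{\mu\in\N^r,\ |\mu|\le M}V_{j+1}X^\mu
\]
then have dimensions $N'\le N$ with $N-N'=O(N'/M^2)$. Choose a basis $t_1,\ldots,t_N$ of $V$ consisting of elements $cX^\mu$, and a basis of $V'$ consisting of elements $cf_i$, where $c\in K$. The Wronskian $W$ of the second basis with respect to $\partial$ is non-zero.

By multilinearity, $W$ is a $K$-linear combination of products of $N'$ distinct $t_i$. For $\nu\in S$ we have $\bar\nu(t_i)=O(M)$, so $\bar\nu(W)\ge\sum_{i=1}^N\bar\nu(t_i)-O(M(N-N'))$. Since $\sum_{\nu\in S}\bar\nu(t_i)=0$ for each $i$, it follows that
\[
\sum_{\nu\in S}\bar\nu(W)\ge-O(N'/M).
\]
For $\nu\notin S$, divide the $n$-th terms of the basis of $V'$ by whichever of $p_n,q_n$ has the smaller order at $\nu$. This divides $W_n$ by the $N'$-th power of that function. Any pole of the quotients at $\nu$ comes from the factors $c$, which have bounded height. Hence
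\[
\lim_\UU\frac1n\sum_{\nu\notin S}\nu(W_n)\ge N'\gamma.
\]
The sum formula gives $\gamma\le O(1/M)$, and we let $M\to\infty$.
\end{proof}

For $\w=(w_1,\ldots,w_r)\in\Q^r$, let $\theta_\w$ be the $K$-linear derivation of $R$ with $\theta_\w X_i=w_iX_i$. These derivations extend uniquely to $\FF$ and commute with each other. We have $\theta_\w X^\mu=\langle\w,\mu\rangle X^\mu$ for all $\mu\in\Q^r$.

\begin{Le}\label{stable}
The ring $\OO$ is stable under every $\theta_\w$.
\end{Le}

\begin{proof}
Let $y\in\OO$, $\theta=\theta_\w$ and $F=K(X_1,\ldots,X_r,y)$. The field $F$ is stable under $\partial$ and $\theta$. We show that the ideal $\{q\in R:q\,\theta y\in\OO\}$ is not contained in $(p)$ for any irreducible $p\in R$. By prime avoidance it then contains two non-zero coprime elements, and Lemma \ref{gcd} applies.

The localization of $\OO\cap F$ at $R\setminus(p)$ is integrally closed in $F$ and contains $R_{(p)}$. It is therefore defined by a set of conditions $v\ge0$, where each $v$ is an extension to $F$ of the $p$-adic valuation. For such a $v$ we have $v(\partial^jy)\ge0$ for all $j\ge0$, and we must show that $v(\theta y)\ge0$.

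The residue characteristic is zero. So the completion of $F$ at $v$ embeds into a field $E(p^{1/e})$, where $E$ is a finite unramified extension of the $p$-adic completion of $K(X_1,\ldots,X_r)$. Both $\partial$ and $\theta$ extend to this field. Since they preserve $R_{(p)}$ and $E$ is unramified, they preserve the valuation ring of $E$. Write $y=y_0+\cdots+y_{e-1}$ with $y_i\in Ep^{i/e}$. If $\epsilon$ is a unit of that valuation ring and $k\in\frac1e\Z\setminus\{0\}$, then
\[
\partial(\epsilon p^k)=\Bigl(\frac{\partial\epsilon}{\epsilon}+k\frac{\partial p}{p}\Bigr)\epsilon p^k,
\]
and by Lemma \ref{terms} the factor in brackets has valuation $-1$. So for $0<i<e$, the derivation $\partial$ preserves $Ep^{i/e}$ and lowers the valuation of each non-zero element by exactly one. The non-zero components of $\partial^jy$ have distinct valuations modulo $\Z$, so each has valuation at least $0$. Letting $j\to\infty$, we find $y_i=0$ for $i>0$. Thus $y$ lies in the valuation ring of $E$, and so does $\theta y$.
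\end{proof}

\begin{Le}\label{puiseux}
Let $\nu\in S$ with $\w_\nu\ne0$, put $\theta=\theta_{\w_\nu}$, and let $y\in\FF^*$.
\begin{enumerate}
\item $\bar\nu(\theta_\w y)\ge\bar\nu(y)$ for all $\w\in\Q^r$.
\item There is a finite product $\Pi_\nu$ of operators $\theta-j$, $j\in\Q$, with $\bar\nu(\Pi_\nu y)>0$.
\item If $(\theta-j)^2y=0$ with $j\in\Q$, then $\theta y=jy$ and $\bar\nu(y)=j$.
\end{enumerate}
\end{Le}

\begin{proof}
After a monomial change of variables we may assume that $\w_\nu=(c,0,\ldots,0)$ with $c>0$. By Lemma \ref{terms}, the restriction of $\bar\nu$ to $R$ is $c$ times the order in $X_1$. So $\bar\nu$ is induced by an embedding of $\FF$ into the field of Puiseux series in $X_1$ over an algebraic closure of $K(X_2,\ldots,X_r)$. By uniqueness of extensions of derivations, each $\theta_\w$ acts term by term on these expansions. The operator $\theta$ multiplies the term of valuation $j$ by $j$. Only finitely many terms of $y$ have valuation at most $0$, and all three assertions follow.
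\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Suppose that $\OO\ne\widetilde R$. Choose $y\in\OO\setminus\widetilde R$ for which the space $Z=\{\w\in\Q^r:\theta_\w y=0\}$ has the largest possible dimension. We have $Z\ne\Q^r$, since otherwise $y$ would be algebraic over $K$ and so lie in $K$. Let $\OO^Z$ be the set of elements of $\OO$ annihilated by $\theta_\w$ for all $\w\in Z$. By Lemma \ref{stable}, it is stable under all $\theta_\w$.

The set $S'=\{\nu\in S:\w_\nu\notin Z\}$ is not empty. With $\Pi_\nu$ as in Lemma \ref{puiseux}(2), put $f=\bigl(\prod_{\nu\in S'}\Pi_\nu\bigr)y\in\OO^Z$. Suppose that $f\ne0$. The operators commute, so parts (1) and (2) of Lemma \ref{puiseux} give $\bar\nu(f)>0$ for $\nu\in S'$. For $\nu\in S\setminus S'$ we have $\bar\nu(f)=0$. This follows from part (3) if $\w_\nu\ne0$; if $\w_\nu=0$, then $\bar\nu$ is trivial on $R$ and hence on $\FF$. This contradicts \eqref{liouville}, so $f=0$.

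Applying the factors of $\prod\Pi_\nu$ to $y$ one at a time, we find $y_1\in\OO^Z\setminus\widetilde R$, a place $\nu\in S'$ and $j\in\Q$ such that, with $\theta=\theta_{\w_\nu}$,
\[
(\theta-j)y_1=\sum_\mu c_\mu X^\mu\in\widetilde R.
\]
Every $\mu$ that occurs is orthogonal to $Z$. Hence
\[
y_2=y_1-\sum_{\langle\w_\nu,\mu\rangle\ne j}\frac{c_\mu X^\mu}{\langle\w_\nu,\mu\rangle-j}
\]
lies in $\OO^Z\setminus\widetilde R$ and satisfies $(\theta-j)^2y_2=0$. By Lemma \ref{puiseux}(3), $\theta y_2=jy_2$. Choose $\mu\in\Q^r$ orthogonal to $Z$ with $\langle\w_\nu,\mu\rangle=j$. Then $y_2/X^\mu\in\OO\setminus\widetilde R$ is annihilated by $\theta_\w$ for all $\w\in Z+\Q\w_\nu$. This contradicts the choice of $y$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

We may discard finitely many terms and treat the residue classes modulo a fixed integer separately. We may therefore assume that $G_n=\sum_jp_j(n)\beta_j^n$ is a non-zero exponential polynomial, with all $p_j\ne0$, whose roots generate a torsion-free group $\Lambda$. The roots are integral over $\C[x]$. By uniqueness of this representation, the field $L$ that they generate over $\C(x)$ is Galois over $\C(x)$ and contains the coefficients of the $p_j$, and its Galois group permutes the roots. Put $\Lambda_0=\Lambda\cap\C^*$. Collecting proportional roots, we write
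\begin{equation}\label{grouped}
G_n=\tau_1+\cdots+\tau_t,\qquad\tau_i=\pi_i(n)\alpha_i^n.
\end{equation}
Here the $\alpha_i$ are pairwise non-proportional roots, and the $\pi_i$ are non-zero exponential polynomials over $L$ with roots in $\Lambda_0$.

By Theorem \ref{sml}, $\pi_i(n)\ne0$ for all large $n$, and we consider only such $n$. The values $\pi_i(n)$ lie in a fixed finite-dimensional $\C$-subspace of $L$, so they have bounded height and boundedly many zeros and poles. Thus \eqref{grouped} is a power sum of a type $(d,\eta,s)$ which does not depend on $n$. Since $\deg G_n=O(n)$, there is a constant $C$ such that every decomposition $G_n=g\circ h$ with $\deg g>C$ satisfies \eqref{large}. If all $\alpha_i$ are constant, then $\deg G_n$ is bounded, and we choose $C$ so that no such decomposition exists. Otherwise we number the roots so that $\alpha_1\notin\C$.

We treat the decompositions in three lemmas.

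\begin{Le}\label{caseII}
Fix $m\ge2$. For all but finitely many $n$, the decompositions of $G_n$ with $\deg g=m$ come from finitely many identities of the form \textup{(II)}.
\end{Le}

\begin{proof}
Let $I$ be the set of $n$ for which there is a decomposition $G_n=g_n\circ h_n$ with $\deg g_n=m$. Call a progression \emph{good} if an identity (II) with $\deg P_k=m$ holds along it. By Lemma \ref{basic}(1), it suffices to cover all but finitely many elements of $I$ by finitely many good progressions. If this is impossible, there is a non-principal ultrafilter $\UU$ which contains $I$ but no good progression.

Write $\Lambda=\Lambda_0\times\langle u_1,\ldots,u_r\rangle$, with the $u_i$ multiplicatively independent modulo $\C^*$, and use the notation of Section \ref{sec6}. The sequences $G=(G_n)\in R$, $g=(g_n)\in\Omega[T]$ and $h=(h_n)\in{}^*L$ satisfy $g(h)=G$. By Proposition \ref{closed}, $h\in\widetilde R$. Let $e$ be a common denominator of the exponents in $h$. Exactly one residue class modulo $e$ belongs to $\UU$. Restricting to it and renumbering, with $L$ and $\Lambda$ unchanged, we may assume that $h\in R$.

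It remains to control how the constants depend on $n$. Put $\mathcal A=L[X_1^{\pm1},\ldots,X_r^{\pm1}]$. Let $\mathcal B$ be the ring of complex exponential polynomials with roots in $\Lambda_0$. It is a Laurent polynomial ring over $\C[n]$, hence factorial. The ring $\mathcal E=\mathcal B\otimes_\C\mathcal A$ consists of the exponential polynomials over $L$ with roots in $\Lambda$. It contains $G$ and is stable under $\Gal(L/\C(x))$. By Theorem \ref{sml}, $\mathcal B$ embeds into $\Omega$ and $\mathcal E$ into ${}^*L$.

The ring $\Omega\otimes_\C\mathcal A$ is integrally closed and has the same field of fractions as $R$. As $h$ is integral over it, $h\in\Omega\otimes_\C\mathcal A$. Averaging over $\Gal(L/\C(x))$, we can write
\[
h=c_0+c_1E_1+\cdots+c_JE_J,\qquad c_j\in\Omega,
\]
where the $E_j\in\mathcal E$ take values in $\C(x)$ and $1,E_1,\ldots,E_J$ are linearly independent over $\Omega$. Passing to equivalent decompositions, we arrange that $c_0=0$ and $c_1=1$.

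Now regard $c_2,\ldots,c_J$ and the coefficients of $g$ as unknowns. Expanding $g(E_1+c_2E_2+\cdots+c_JE_J)=G$ in a $\C$-basis of $\mathcal A$ gives polynomial equations over $\mathcal B$. Any solution over $\Omega$ with $\deg g=m$ yields, for almost all $n$, a decomposition of $G_n$ with outer degree $m$; the inner factor is a polynomial because it is rational and integral over $\C[x]$. By Lemma \ref{basic}(1) and our normalization, there is only one such solution. It is fixed by all automorphisms of $\Omega$ over $\mathcal B$, so it is defined over the field of fractions of $\mathcal B$.

Next we remove denominators. Expand $h$ in a $\C$-basis of $\mathcal A$ which contains $1$. After another linear change, the coefficient of $1$ is zero and the other coefficients lie in $\mathcal B$ and have no common prime factor. We claim that then $g\in\mathcal B[T]$. Otherwise some prime $\varpi$ of $\mathcal B$ occurs in a denominator of $g$. Let $\mathsf k$ be the residue field of $\mathcal B_{(\varpi)}$. Multiply $g(h)=G$ by the least power of $\varpi$ that makes $g$ integral at $\varpi$, and reduce. This shows that the image of $h$ in $\mathsf k\otimes_\C\mathcal A$ is algebraic over $\mathsf k$. But this image is not in $\mathsf k$, and $\mathsf k$ is algebraically closed in $\mathsf k\otimes_\C\mathcal A$ because $\C$ is algebraically closed. The claim follows.

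Thus $h$ is represented by an exponential polynomial $(H_n)\in\mathcal E$, and $g$ by a sequence $(P_n)\in\mathcal B[T]$. By Theorem \ref{sml}, the relations $G_n=P_n(H_n)$ and $\sigma H_n=H_n$, for $\sigma\in\Gal(L/\C(x))$, hold for every $n$, and $\deg P_n=m$ for all large $n$. For these $n$ we have $H_n\in\C[x]$. By Lemma \ref{fatou} we have found a good progression in $\UU$, a contradiction.
\end{proof}

\begin{Le}\label{caseI}
Fix $C'$. For all but finitely many $n$, the decompositions of $G_n$ with $\deg g>C$ and $\deg h\le C'$ come from finitely many identities of the form \textup{(I)}.
\end{Le}

\begin{proof}
We first show that only finitely many rings $\C[h]$ occur. Embed $\overline{\C(x)}$ into the field of Puiseux series in $1/x$, and let $\Phi\in\C[X,T]$ be irreducible with $\Phi(x,\alpha_1)=0$. Let $\sigma\in\Gamma_h$ and $y=\sigma x$. Since $h(y)=h(x)$, the leading term of $y$ is $\zeta x$ with $\zeta^{\deg h}=1$. Since $\Phi(y,\sigma\alpha_1)=0$, the series $\sigma\alpha_1$ arises by substituting $y$ for $x$ in a root of $\Phi(x,T)$. So its leading coefficient lies in a finite set depending only on $\Phi$ and $C'$.

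By Lemma \ref{rigid}(2), $\sigma\alpha_1$ is a constant multiple of some $\alpha_j$. Hence there are only finitely many possibilities for $\sigma\alpha_1$. As $\sigma\alpha_1\notin\C$, the polynomial $\Phi(X,\sigma\alpha_1)$ is non-zero, so there are only finitely many possibilities for $y$. The set of all roots $y$ of $h(X)-h(x)$ determines $\C[h]$, which proves our assertion.

Fix one of these rings, say $\C[Q]$. We have $G_n\in\C[Q]$ if and only if $G_n(x)-G_n(y)=0$ for all roots $y$ of $Q(X)-Q(x)$. By Theorem \ref{sml}, the set of such $n$ consists of a finite set and finitely many progressions. Along each progression, Lemma \ref{fatou} for the ring $\C[Q]$ gives an identity (I).
\end{proof}

\begin{Le}\label{caseIII}
There is a constant $C'$ such that, for all but finitely many $n$, the decompositions of $G_n$ with $\deg g>C$ and $\deg h>C'$ come from finitely many identities of the form \textup{(III)}.
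\end{Le}

\begin{proof}
Consider a decomposition with $\deg g>C$ and $\deg h\ge t!\,s$. Lemmas \ref{rigid}(2) and \ref{monomial} apply; let $w$ be as in the latter. An automorphism of $\overline{\C(x)}$ over $\C(w)$ fixes all $\tau_i$, so it multiplies each root $\beta_j$ by a constant. This has two consequences.

First, the norm of $\alpha_i$ from $L$ to $\C(w)$ is a constant multiple of a positive power of $\alpha_i$. By Lemma \ref{monomial}(1), it is a monomial in $w$. So the divisors of $w$, of the $\alpha_i$ and of the $\pi_i(n)$ are rational multiples of the divisor of $\alpha_1$. The elements of $L^*$ with this property form, modulo $\C^*$, an infinite cyclic group which depends on neither $n$ nor $h$. Let $z$ be a generator. Then
\[
w\in\C^*z^l,\qquad\alpha_i\in\C^*z^{a_i},\qquad\pi_i(n)\in\C^*z^{b_i},\qquad l\mid a_in+b_i,
\]
where $a_1\ne0$ and the integers $b_i$ are bounded independently of $n$.

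Second, $L=\C(x,w)$. Indeed, if $\sigma\in\Gal(L/\C(x,w))$, then the constant $\sigma\beta_j/\beta_j$ is a root of unity in $\Lambda$, hence equals $1$.

If $h$ is linear in $w$, then $L=\C(x)$ and we may take $z\in\C[x]$. We put $Q=z$ and $\varepsilon=0$. If $h$ is linear in $w+1/w$, then $w$ and $1/w$ are integral over $\C[x]$. Hence $w\notin\C(x)$, the extension $L/\C(x)$ is quadratic, and $w$ has norm $1$. Now $z$ is also a unit of the integral closure of $\C[x]$, so we may scale it to have norm $1$. Then $w=\pm z^l$, and we put $Q=z+1/z\in\C[x]$ and $\varepsilon=1$. Which case occurs is decided by $[L:\C(x)]$. So $z$, $Q$ and $\varepsilon$ can be fixed once and for all, and in both cases
\[
\C[h]=\C[D_{|l|}(Q,\varepsilon)].
\]

The integer $|l|=\deg h/\deg Q$ divides all the bounded integers $a_ib_j-a_jb_i$. Choose $C'\ge t!\,s$ so large that $\deg h>C'$ forces these integers to vanish and $|l|\ge2$. The vectors $(a_i,b_i)$ then generate a cyclic subgroup of $\Z^2$. Write $(a_i,b_i)=k_i(a,b)$, where $(a,b)$ is its generator with $a>0$. Then $l\mid an+b$.

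There are finitely many possible tuples $(b_i)$, and we may ignore those which occur for only finitely many $n$. For each of the others, the derivative of $\pi_i(n)z^{-b_i}$ with respect to $x$ vanishes for infinitely many $n$, hence identically by Theorem \ref{sml}. Therefore
\[
G_n=\sum_{i=1}^tq_i(n)\,z^{k_i(an+b)}\qquad\text{for all }n,
\]
where the $q_i$ are complex exponential polynomials which are non-zero for large $n$. If $\varepsilon=0$, then all $k_i\ge0$, since the $\alpha_i$ are polynomials. If $\varepsilon=1$, then the right side is invariant under the conjugation $z\mapsto1/z$. In both cases $G_n=P_n(D_{an+b}(Q,\varepsilon))$ for all large $n$, where $P_n$ has degree $\max|k_i|$ and its coefficients are fixed linear combinations of the $q_i(n)$. After a shift of the index, this is an identity (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $C'$ from Lemma \ref{caseIII}. Every decomposition satisfies either $\deg g\le C$, or $\deg g>C$ and $\deg h\le C'$, or $\deg g>C$ and $\deg h>C'$. These cases are covered by Lemmas \ref{caseII}, \ref{caseI} and \ref{caseIII}, respectively.
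\end{proof}

\end{document}
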